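\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
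\DeclareMathOperator{\Proj}{Proj}

\title{Degenerations of Hermitian symmetric spaces with semistable tangent sheaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We describe the normal degenerations of an irreducible Hermitian symmetric space of compact type whose tangent sheaf is semistable. We deduce that a Grassmannian $\Gr(p,p+q)$ with $p$ and $q$ coprime has no such degeneration other than itself, which generalizes a theorem of H\"oring and Peternell on projective spaces. We classify these degenerations for quadrics, and we determine all Hermitian symmetric spaces which have a nontrivial one with unchanged class group.
\end{abstract}

\tableofcontents

\vspace{0.5cm}

{\noindent\small\textit{Keywords}: Hermitian symmetric spaces, degenerations, Fano varieties, klt singularities, stability, vector fields.}

\section{Introduction}

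An irreducible Hermitian symmetric space $S$ of compact type cannot specialize to a different projective manifold. This was proved by Hwang and Mok in \cite{hm}, after work of Siu on projective spaces (see \cite{siu}) and of Hwang on quadrics (see \cite{hwang}). Singular limits, on the other hand, are plentiful. Already $\PP^2$ has infinitely many degenerations with Kawamata log terminal (klt) singularities (see \cite{man,hacpro}). In \cite{hp}, H\"oring and Peternell showed that stability restores rigidity for projective spaces: a klt degeneration of $\PP^n$ with semistable tangent sheaf is isomorphic to $\PP^n$.

In this note we ask for which other spaces $S$ such a statement holds, and what the degenerations look like when it fails. We are not aware of earlier results on singular degenerations in this direction for spaces of higher rank. Let $\g=H^0(S,\T_S)$, let $E\in\g$ be the Euler vector field at a base point, and let $L$ be the ample generator of $\Pic(S)$. On a degeneration $X$ of $S$ (see Definition \ref{defdeg}), the bundle $L$ has a limit $L_X$ in the class group $\Cl(X)$. Our general result needs no assumption on the singularities beyond that definition.

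\begin{theorem}\label{genthm}
Let $X$ be a degeneration of $S$ whose tangent sheaf is semistable with respect to $-K_X$. Then there are a semisimple subalgebra $\h\subset\g$ which contains $E$ and has no simple ideal commuting with $E$, and a homogeneous open subset $X^o\subset X$ with complement of codimension at least two, with the following properties. Let $Z\subset S$ be the Hermitian symmetric subspace defined by $\h$.
\begin{enumerate}
\item There is a Zariski locally trivial fibration $f:X^o\to Z$ whose fibers are affine spaces.
\item The map $f^*:\Pic(Z)\to\Cl(X)$ is an isomorphism, and it sends $L|_Z$ to $L_X$.
\item The quotient $f^*\T_Z$ of $\T_{X^o}$ has the same slope as $\T_X$.
\end{enumerate}
Moreover, the conditions $X\cong S$, $\h=\g$, and stability of $\T_X$ are equivalent.
\end{theorem}

Subalgebras containing $E$ correspond to the embeddings which satisfy Satake's condition $(H_2)$ in \cite{satake}. They are scarce, and this has the following consequences.

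\begin{theorem}\label{grthm}
Let $X$ be a degeneration of $S$ with semistable tangent sheaf.
\begin{itemize}
\item If $S=\Gr(p,p+q)$ with $\gcd(p,q)=1$, then $X\cong S$.
\item If $S$ is the quadric $Q^n$, then $X$ is a quadric of rank at least three in $\PP^{n+1}$, and each of these occurs.
\end{itemize}
\end{theorem}

The case $p=1$ is the theorem of H\"oring and Peternell. Some condition on $p$ and $q$ is needed, since we construct nontrivial examples whenever $p=q\ge2$, and whenever $p$ and $q$ are both even.

We say that $X$ has \emph{unchanged class group} if $\Cl(X)$ is generated by $L_X$. This holds for instance if $X$ is klt and locally factorial. For such degenerations we can decide the question for every $S$.

\begin{theorem}\label{equivthm}
The following are equivalent.
\begin{enumerate}
\item Every degeneration of $S$ with semistable tangent sheaf and unchanged class group is isomorphic to $S$.
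\item $S$ is a projective space, a Grassmannian $\Gr(p,p+q)$ with $p\neq q$, a Lagrangian Grassmannian, or a spinor variety $\OG_m$ with $m$ odd.
\end{enumerate}
In all other cases there is a klt counterexample to the first statement. For $\Gr(m,2m)$ with $m\ge2$, and for the Cayley plane, there is exactly one counterexample up to isomorphism.
\end{theorem}

Theorem \ref{genthm} is proved in Section 3. We filter the limit of $\g$ by order of vanishing, and find that semistability prevents these orders from jumping. Limits of vector fields and their vanishing orders were used for smooth degenerations in \cite{siu,hm2}, positivity of jet bundles on Fano varieties was exploited in \cite{rc}, and the geometry of Euler vector fields was developed in \cite{fh}. The examples are constructed in Section 4. Theorems \ref{grthm} and \ref{equivthm} are obtained by combining Propositions \ref{propA1}, \ref{propA2}, \ref{propC}, \ref{propD}, \ref{propQ} and \ref{propE} in Sections 5 to 8. The cases which remain undecided when the class group is allowed to change are listed in Remark \ref{remopen}.

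\section{Preliminaries}

We work over $\C$. An open subset of a normal variety is \emph{big} if its complement has codimension at least two.

\subsection{Degenerations and stability}

Let $R=\C[[t]]$ and $K=\C((t))$.

\begin{definition}[Degeneration]\label{defdeg}
A normal projective variety $X$ is a \emph{degeneration} of $S$ if it is the special fiber of a flat projective $R$-scheme $\cX$ with geometric generic fiber $S$, such that $-K_{\cX}$ is $\Q$-Cartier and ample.
\end{definition}

We replace $R$ by finite extensions when convenient, which does not change $X$. In particular we assume that the generic fiber is $S_K$. Let $\mathcal{U}\subset\cX$ be the smooth locus over $R$. Its special fiber $X_{reg}$ is an irreducible principal divisor, so $L$ extends to $\mathcal{U}$, uniquely up to isomorphism. The restriction to $X_{reg}$ defines $L_X$. If $-K_S=\iota L$, then $-K_X=\iota L_X$.

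If $X$ is klt, then $H^2(X,\cO_X)=0$, so every line bundle on $X$ lifts to $\cX$ and is a multiple of $L_X$. Hence a locally factorial klt degeneration has unchanged class group.

\begin{lemma}\label{lemuni}
Let $\cX$ and $\cX'$ be two families as in Definition \ref{defdeg}. Suppose that an isomorphism of their generic fibers extends to an isomorphism at the generic points of the special fibers. Then $\cX\cong\cX'$.
\end{lemma}
\begin{proof}
The two schemes are normal and isomorphic in codimension one, and each is the $\Proj$ of its anticanonical ring.
\end{proof}

Degrees and slopes $\mu$ of sheaves on big open subsets of $X$ are taken with respect to $-K_X$. Duals, tensor products and symmetric powers of semistable vector bundles on $X_{reg}$ are semistable. This follows by restriction to a general complete intersection curve (see \cite[Theorems 3.1.4 and 7.1.1]{hl}).

\subsection{Hermitian symmetric spaces}

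Let $n=\dim S$, and let $G$ be the simply connected group with Lie algebra $\g$. There is a grading
\begin{align*}
\g=\g_{-1}\oplus\g_0\oplus\g_1
\end{align*}
by the eigenvalues of $\ad E$. The orbit of the base point $o$ under $\exp\g_{-1}$ is the \emph{big cell} $V\cong\g_{-1}$. On $V$, the elements of $\g_j$ are homogeneous polynomial vector fields of degree $j+1$, and $E=\sum x_i\partial_i$. The complement $D=S\setminus V$ is irreducible, and is the divisor of a section $s_0$ of $L$. The vector fields which vanish to order two at a variable point form a bundle isomorphic to $\Omega^1_S$. The bundle $\T_S$ is stable (see \cite{ram}).

Let $(\cdot,\cdot)_{\g}$ be the invariant form for which long roots have square length $2$. Up to sign, the weight of $L$ is $(E,\cdot)_{\g}$. The possibilities are as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $S$ & $\g$ & $(E,E)_{\g}$\\
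\hline
$AIII$ & Grassmannian $\Gr(p,p+q)$ & $\mathfrak{sl}_{p+q}$ & $pq/(p+q)$\\
$CI$ & Lagrangian Grassmannian $\LG_m$ & $\mathfrak{sp}_{2m}$ & $m/2$\\
$DIII$ & spinor variety $\OG_m$, $m\ge5$ & $\mathfrak{so}_{2m}$ & $m/4$\\
$BDI$ & quadric $Q^n$, $n\ge3$ & $\mathfrak{so}_{n+2}$ & $1$\\
$EIII$ & Cayley plane & $\mathfrak{e}_6$ & $4/3$\\
$EVII$ & Freudenthal variety & $\mathfrak{e}_7$ & $3/2$\\
\hline
\end{tabular}
\end{center}

Note that $\PP^1=\LG_1$, $Q^3=\LG_2$ and $Q^4=\Gr(2,4)$.

More generally, let $\h=\h_{-1}\oplus\h_0\oplus\h_1$ be a graded semisimple Lie algebra with no simple ideal in degree zero. Its grading is given by a unique element $E_{\h}\in\h$. The quotient of the simply connected group $H$ by the parabolic subgroup with Lie algebra $\h_{\ge0}$ is a product $Z=\prod Z_i$ of irreducible Hermitian symmetric spaces. Each line bundle on $Z$ is homogeneous. We write it as $\mathcal{L}_\chi$, where $\chi$ is the character of $\h_0$ on the fiber over the base point.

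\begin{lemma}\label{lemdeg}
Let $f:X^o\to Z$ be a morphism from a big open subset of $X$. If all the bundles $f^*\T_{Z_i}$ have the same slope $\nu$, then $\deg f^*\mathcal{L}_\chi=-\nu\,\chi(E_{\h})$ for all $\chi$.
\end{lemma}
\begin{proof}
Both sides are additive in $\chi$. They agree on the bundles $\det\T_{Z_i}$, for which $\chi(E_{\h})=-\dim Z_i$, and these span $\Pic(Z)\otimes\Q$.
\end{proof}

\subsection{The Dynkin index}

The \emph{index} of a simple subalgebra $\h\subset\g$ is the positive integer $j$ with $(\cdot,\cdot)_{\g}|_{\h}=j(\cdot,\cdot)_{\h}$. If $E\in\h$, then $Z=H\cdot o\subset S$, and $L|_Z$ is $j$ times the generator of $\Pic(Z)$. Thus, for $\h$ as in Theorem \ref{genthm},
\begin{align}\label{index}
L|_Z\textrm{ generates }\Pic(Z)\iff\h\textrm{ is simple of index one}.
\end{align}
The index of a representation $W$ is the index of $\h$ in $\mathfrak{sl}(W)$, and it is additive in $W$. We use the following facts from the tables of \cite{dyn}.
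\begin{itemize}
\item The irreducible representations of index one are the standard representations of $\mathfrak{sl}_k$ and $\mathfrak{sp}_{2k}$, and their duals.
\item An irreducible representation of index two and dimension $k>8$ is the standard representation of $\mathfrak{so}_k$.
\item A subalgebra $\mathfrak{sl}_6\subset\mathfrak{e}_6$ of index one is the centralizer of a root subalgebra $\mathfrak{sl}_2$.
\end{itemize}

\section{Extending the H\"oring--Peternell theorem to higher rank}

In this section $X$ is a degeneration of $S$ with semistable tangent sheaf, and $\mu=\mu(\T_X)>0$.

\subsection{Auxiliary remarks}

The relative vector fields on $\cX$ form an $R$-lattice $\g_R$ in $\g_K=\g\otimes K$. A vector field which vanishes on $X_{reg}$ is divisible by $t$. Hence
\begin{align*}
\fa=\g_R/t\g_R
\end{align*}
is a Lie algebra of vector fields on $X$, with $\dim\fa=\dim\g$.

It is the Lie algebra of a connected linear algebraic group $A\subset\Aut(X)$. Indeed, $\Aut(\cX/R)$ is a closed subgroup scheme of a projective linear group, by a pluri-anticanonical embedding. The closure $\mathcal{G}$ of $\Aut^0(S_K)$ in it is flat, and so smooth since we are in characteristic zero. We have $\mathrm{Lie}(\mathcal{G})\subset\g_R$, and $\mathrm{Lie}(\mathcal{G})/t$ injects into $H^0(X,\T_X)$. Therefore $\mathrm{Lie}(\mathcal{G})=\g_R$, and we take for $A$ the identity component of the special fiber of $\mathcal{G}$.

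Put $\mathcal{F}^0=\fa\otimes\cO_{X_{reg}}$. For $j\ge1$, let $\mathcal{F}^j$ be the kernel of the jet map $\mathcal{F}^0\to J^{j-1}\T_{X_{reg}}$. Its fiber at a general point consists of the elements of $\fa$ which vanish there to order at least $j$. We have $\mathcal{F}^j=0$ for large $j$, and injections
\begin{align*}
\mathcal{W}_j=\mathcal{F}^j/\mathcal{F}^{j+1}\hookrightarrow\mathrm{Sym}^j\Omega^1_{X_{reg}}\otimes\T_{X_{reg}}.
\end{align*}

\begin{lemma}\label{keylem}
We have $\rk\mathcal{F}^1=\dim\g-n$, $\rk\mathcal{F}^2=n$ and $\mathcal{F}^3=0$. The sheaf $\mathcal{F}^2$ is semistable of slope $-\mu$, and $A$ has a big open orbit $X^o$ in $X$.
\end{lemma}
\begin{proof}
The jet maps extend over $\mathcal{U}$, and their ranks can only drop on the special fiber. Comparing with $S$ gives $\rk\mathcal{F}^1\ge\dim\g-n$ and $\rk\mathcal{F}^2\ge n$. The bundle $\mathrm{Sym}^j\Omega^1\otimes\T$ is semistable of slope $(1-j)\mu$, and $\mathcal{F}^0$ is trivial. Therefore
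\begin{align*}
0=\sum_{j\ge0}\deg\mathcal{W}_j\le\mu\sum_{j\ge0}(1-j)\rk\mathcal{W}_j=\mu\Big(\dim\g-\sum_{j\ge1}\rk\mathcal{F}^j\Big)\le0.
\end{align*}
So all these inequalities are equalities, which gives the ranks. The sheaf $\mathcal{F}^2=\mathcal{W}_2$ has the same slope $-\mu$ as the semistable bundle containing it, and so is semistable. Finally, $\mathcal{W}_0\subset\T_{X_{reg}}$ has the same rank and degree as $\T_{X_{reg}}$. Hence $\fa$ spans the tangent space at each point of a big open subset.
\end{proof}

Fix $x\in X^o$, and lift it to a section $\sigma\in\mathcal{U}(R)$.

\begin{lemma}\label{lemeuler}
There is an element of $\g_R$ which vanishes along $\sigma$ and has the identity as its linear part. Its adjoint action defines a grading $\g_R=\g_{R,-1}\oplus\g_{R,0}\oplus\g_{R,1}$. For the induced grading of $\fa$, the fields vanishing to order at least $j$ at $x$ form $\fa_{\ge j-1}$.
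\end{lemma}
\begin{proof}
Let $F^j\subset\g_R$ consist of the fields which vanish to order at least $j$ along $\sigma$. It is a saturated submodule. By Lemma \ref{keylem} and the homogeneity of $X^o$, the space of elements of $\fa$ vanishing to order at least $j$ at $x$ has dimension $\rk F^j$, so it equals $F^j/tF^j$. It follows that the map $F^1/F^2\to\mathrm{End}(\sigma^*\T_{\mathcal{U}/R})$ is injective modulo $t$, and so has saturated image. Over $K$ the image contains the identity. Hence it does so over $R$.

A field with linear part the identity acts on $F^j/F^{j+1}$ as multiplication by $j-1$. Since $F^3=0$, and the differences of $-1,0,1$ are units in $R$, we obtain the grading.
\end{proof}

After moving $\sigma$ to $o$, this field differs from the Euler field of $S_K$ by an element of $\g_1\otimes K$, and so is conjugate to it. We therefore denote it by $E$ as well.

Let $\mathfrak{r}$ be the radical of $\fa$. The grading is an action of $\C^*$ on $\fa$, so by \cite{mos} there is a graded Levi subalgebra. Let $\h$ be the sum of its simple ideals which are not contained in degree zero, and let $Z=\prod Z_i$ be the associated Hermitian symmetric space.

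\begin{lemma}\label{lemfib}
There is a Zariski locally trivial fibration $f:X^o\to Z$ whose fibers are affine spaces, and the orbit $H\cdot x$ is a section. We have $\dim Z>0$, the map $f^*:\Pic(Z)\to\Cl(X)$ is an isomorphism, and $\mu(f^*\T_{Z_i})=\mu$ for all $i$.
\end{lemma}
\begin{proof}
The stabilizer $A_x$ has Lie algebra $\fa_{\ge0}$. Its image in $A/\mathrm{Rad}(A)$ is therefore parabolic, and $A/A_x\mathrm{Rad}(A)=Z$. This defines $f$, and $H\cdot x$ is a section because $\h_{\ge0}$ fixes $x$.

The elements of $\fa_{-1}$ commute, and they are nilpotent because $[E,\xi]=-\xi$. So $\exp\fa_{-1}$ is a vector group, and its orbit through $x$ is an open copy of $\fa_{-1}=\h_{-1}\oplus\mathfrak{r}_{-1}$. The fiber of $f$ through $x$ is homogeneous under the connected solvable group $\mathrm{Rad}(A)$, so it is affine. Orbits of unipotent groups in affine varieties are closed. Thus this fiber equals the orbit of $\exp\mathfrak{r}_{-1}$, and over the big cell of $Z$ the map $f$ is the projection $\h_{-1}\oplus\mathfrak{r}_{-1}\to\h_{-1}$. By homogeneity $f$ is Zariski locally trivial, and so $\Cl(X)=\Pic(X^o)=\Pic(Z)$. The big open set $X^o$ has no nonconstant regular functions, so $Z$ is not a point.

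The bundle $f^*\T_{Z_i}$ is a quotient of $\T_{X^o}$, so its slope is at least $\mu$. On the other hand, sending a field in $\fa$ to the field it induces on $Z_i$ gives a map $\mathcal{F}^2|_{X^o}\to f^*\Omega^1_{Z_i}$. It is surjective at $x$ because $\h_1\subset\fa_1$, and so everywhere. By Lemma \ref{keylem}, the slope of $f^*\Omega^1_{Z_i}$ is at least $-\mu$. The two inequalities give the claim.
\end{proof}

\subsection{Proof of Theorem \ref{genthm}}

It remains to realize $\h$ as a subalgebra of $\g$ which contains $E$. We do this in two steps.

\begin{proof}
\textbf{Step I.} We lift $\h$ to $\g_R$ and show that $E=E_{\h}$. The obstruction to lifting a graded homomorphism $\h\to\g_R/t^k$ to a graded homomorphism $\h\to\g_R/t^{k+1}$ lies in the degree zero part of $H^2(\h,\fa)$, which vanishes by Whitehead's lemma. As $R$ is complete, we may regard $\h$ as a graded subalgebra of $\g_R$.

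Put $E'=E-E_{\h}$. This element commutes with $\h$. The operators $\ad E$ and $\ad E_{\h}$ on $\g_K$ commute and are diagonalizable with rational eigenvalues, so the same holds for $\ad E'$.

Restricting to the section $H\cdot x$, we see that $\det\T_{X^o}=f^*\mathcal{L}_\chi$, where $\chi$ is the trace on $\fa_{-1}$. Lemmas \ref{lemdeg} and \ref{lemfib} give $n\mu=-\mu\chi(E_{\h})$. Thus $E'$ has trace zero on $\fa_{-1}$. Its trace on $\g_{R,-1}$ is a rational number which reduces to this one, so it vanishes too.

Let $\kappa$ be the Killing form of $\g_K$. Since the parts of degree $1$ and $-1$ are dual, we get
\begin{align*}
\kappa(E,E')=-2\,\mathrm{tr}(E'|\g_{R,-1})=0.
\end{align*}
Also $\kappa(E_{\h},E')=0$, because $E'$ commutes with $\h=[\h,\h]$. Hence $\kappa(E',E')=0$. This is the sum of the squares of the rational eigenvalues of $\ad E'$, so $E'=0$.

\medskip
\textbf{Step II.} We descend from $K$ to $\C$. The group $G$ has finitely many orbits on the variety of homomorphisms $\h\to\g$, because $H^1(\h,\g)=0$. After a finite extension of $K$, we can therefore change the identification of the generic fiber with $S_K$ so that $\h\subset\g$. Then $E\in\g$, and after a further conjugation it is the Euler field at $o$. The section $\sigma$ is then $o$ on the generic fiber, and $Z=H\cdot o\subset S$.

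The characters of $\h_0$ on $\det\fa_{-1}$ and on $\det\g_{-1}$ agree, so $-K_X=f^*(-K_S|_Z)$. As $\Pic(Z)$ is torsion free, $L_X=f^*(L|_Z)$. Together with Lemma \ref{lemfib} this proves the three numbered assertions.

If $X\cong S$, then $\T_X$ is stable. If $\T_X$ is stable, then $\dim Z=n$ by the third assertion. So $\h$ contains $\g_{\pm1}$, and $\h=\g$. If $\h=\g$, then $X^o=Z=S$ is complete, and so $X\cong S$.
\end{proof}

\begin{remark}\label{remchart}
The family $\cX$ is determined by the lattice $\Lambda=\g_{R,-1}\subset V\otimes K$. Indeed, let $\mathbb{A}(\Lambda)$ be the associated affine space over $R$. The morphism $\mathbb{A}(\Lambda)\to\cX$, $\xi\mapsto\exp(\xi)\sigma$, is an open immersion on both fibers, and hence an open immersion. Now apply Lemma \ref{lemuni}.
\end{remark}

\section{Degenerations associated to involutions}

In this section we prove a partial converse to Theorem \ref{genthm}. The construction is a contraction of a group action of the kind studied in \cite{popov}. Lemma \ref{lemlift} is a compact analog of the branching law for holomorphic symmetric pairs in \cite{kob}, and we give a direct proof.

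Let $\theta\neq1$ be an involution of $\g$ which fixes $E$. Let $\h$ be the sum of the simple ideals of $\g^\theta$ which are not contained in degree zero, and assume that $E\in\h$. Write $V=V^+\oplus V^-$ for the eigenspaces of $\theta$, with coordinates $(z,y)$. Both are nonzero. The closure of $V^+$ in $S$ is $Z=H\cdot o$. Let $f:Y\to Z$ be the total space of the normal bundle $N$ of $Z$ in $S$.

Filter the ring $B=\bigoplus_kH^0(S,L^k)$ by order of vanishing along $Z$. Taking leading terms gives an injective $H$-equivariant homomorphism
\begin{align}\label{grmap}
\gr B\longrightarrow\bigoplus_{k,j\ge0}H^0(Z,\mathrm{Sym}^jN^\vee\otimes L^k)=\bigoplus_{k\ge0}H^0(Y,f^*L^k).
\end{align}

\begin{lemma}\label{lemlift}
The map (\ref{grmap}) is an isomorphism, and $\gr B$ is finitely generated.
\end{lemma}
\begin{proof}
Choose a Borel subalgebra $\mathfrak{b}$ of $\h$ with $\h_{-1}\subset\mathfrak{b}\subset\h_{\le0}$, and a Cartan subalgebra in $\mathfrak{b}\cap\h_0$. For surjectivity it suffices to lift a highest weight vector of $H^0(Z,\mathrm{Sym}^jN^\vee\otimes L^k)$, say of weight $\lambda$.

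Over $V^+$ we identify $Y$ with $V^+\times V^-=V$, which is compatible with the action of $\h_{\le0}$. A highest weight vector is invariant under translations by $V^+$, so it has the form $P(y)s_0^k$ with $P$ homogeneous of degree $j$. The same formula defines a rational section $s$ of $L^k$ on $S$. It is a $\mathfrak{b}$-eigenvector of weight $\lambda$ with the required leading term. We must show that it has no pole along $D$.

Let $\omega$ be the weight of $s_0$. For each simple root $\alpha$ of degree $-1$ we have $\langle\omega,\alpha^\vee\rangle>0$, since $L|_Z$ is ample. Fix one such root, with $\mathfrak{sl}_2$-triple $(e_\alpha,\alpha^\vee,e_{-\alpha})$, and put
\begin{align*}
r=\langle\lambda,\alpha^\vee\rangle/\langle\omega,\alpha^\vee\rangle\ge0.
\end{align*}
We may replace $s$ by a power, and so assume that $r$ is an integer. Then $s'=P(y)s_0^{k-r}$ is killed by $\alpha^\vee$ and by all positive root vectors.

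The vector field $e_{-\alpha}$ is quadratic and $\theta$-invariant. Hence its $V^-$-component is bilinear in $z$ and $y$, and its divergence is a linear function of $z$. The function $(e_{-\alpha}s_0)/s_0$ is a multiple of this divergence, because $s_0^\iota$ is a multiple of $\partial_1\wedge\dots\wedge\partial_n$. Therefore
\begin{align*}
e_{-\alpha}s'=g(z,y)s_0^{k-r},
\end{align*}
where $g$ is homogeneous of degree one in $z$. For any root vector $e_\beta\in\h_{-1}$, the bracket $[e_\beta,e_{-\alpha}]$ is a multiple of $\alpha^\vee$ or of a positive root vector. So $e_\beta e_{-\alpha}s'=0$. This says that $g$ does not depend on $z$, and hence $g=0$.

Thus $s'$ is invariant under the subgroup $SL_2$ attached to $\alpha$, and so is its polar divisor. This divisor is a multiple of $D$. But $D$ is not invariant, since $\langle\omega,\alpha^\vee\rangle\neq0$. It follows that $s'$ is regular, and so is $s=s's_0^r$.

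Let $U\subset H$ be the maximal unipotent subgroup defined by $\mathfrak{b}$. Our lifts are multiplicative, so they give an injective homomorphism $(\gr B)^U\to B^U$. It is bijective, because $B$ and $\gr B$ are isomorphic $H$-modules in each degree. An algebra with a rational $H$-action is finitely generated if and only if its algebra of $U$-invariants is (see \cite[Theorem 16.2]{gro}). Hence $\gr B$ is finitely generated.
\end{proof}

\begin{proposition}\label{propex}
The variety $X_\theta=\Proj(\gr B)$ is a klt degeneration of $S$ which contains $Y$ as a big open subset. It has unchanged class group if and only if $\h$ is simple of index one. Suppose that $Z$ is irreducible, or more generally that its stabilizer in $\Aut(S)$ permutes the factors $Z_i$ transitively. Then $\T_{X_\theta}$ is semistable and not stable. In particular $X_\theta\not\cong S$.
\end{proposition}
\begin{proof}
Write $X=X_\theta$, and let $B^{\ge j}$ be the steps of the filtration. Let $\cX_\theta$ be the $\Proj$ of the Rees algebra $\sum_jt^{-j}B^{\ge j}\otimes R$. By Lemma \ref{lemlift} it is flat and projective over $R$, with fibers $S_K$ and $X$. The right hand side of (\ref{grmap}) is a normal domain, so $X$ is normal. For sufficiently divisible $k$, the divisor $-kK_{\cX_\theta}$ agrees with $\cO(k\iota)$ on the generic fiber. They then agree everywhere, as $X$ is irreducible and principal. So $X$ is a degeneration of $S$.

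For $s\in H^0(Z,L)$, the open set $\{s\neq0\}\subset Y$ is affine with coordinate ring $(\gr B)_{(s)}$. Thus $Y$ is open in $X$. If the complement contained a prime divisor, then some $\cO_X(k)$ with $k$ large and divisible would have a rational section with a pole exactly along it. This contradicts the surjectivity of (\ref{grmap}). So $Y$ is big, $\Cl(X)=\Pic(Z)$, and $L_X=f^*(L|_Z)$. The claim on the class group follows from (\ref{index}).

The fixed algebra of $\theta\circ\exp(\pi i\ad E)$ has degree zero part $\g_0^\theta$ and degree $-1$ part $V^-$. By \cite{schmid}, the polynomial functions on $V^-$ form a multiplicity free $\g_0^\theta$-module, so a Borel subalgebra of $\g_0^\theta$ has an open orbit on $V^-$. Adding the translations by $V^+$, we see that $X$ is spherical under $G^\theta$. A $\Q$-Gorenstein spherical variety is klt (see \cite[Section 5]{ab}).

Since $X$ is the $\Proj$ of the anticanonical ring of $Y$, all automorphisms of $Y$ extend to $X$. They act transitively on $Y$, because they include $H$ and the translations by sections of the globally generated bundle $N$. Hence the maximal destabilizing subsheaf of $\T_X$ restricts to an invariant subbundle $\mathcal{E}\subset\T_Y$. Restriction to the zero section gives $\det\mathcal{E}=f^*\mathcal{L}_\chi$ with $\chi(E)=-\rk\mathcal{E}$, since $E$ acts on $\g_{-1}$ as $-1$.

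By our assumption, the bundles $f^*\T_{Z_i}$ have a common slope $\nu$. Lemma \ref{lemdeg} gives $\mu(\mathcal{E})=\nu$, and in the same way $\mu(\T_X)=\nu$. So $\T_X$ is semistable. It is not stable because of its quotient $f^*\T_Z$.
\end{proof}

In two situations the subalgebra $\h$ determines the degeneration.

\begin{proposition}\label{propuni}
Let $X$ and $\h\neq\g$ be as in Theorem \ref{genthm}. Suppose that $\h$ comes from an involution $\theta$ whose $(-1)$-eigenspace is $\mathfrak{m}=M\otimes\C^e$, where $M$ is an irreducible $\h$-module which is neither trivial nor adjoint. Suppose also that either $e=1$ and $\g^\theta=\h$, or $e=2$ and $\g^\theta=\h\oplus\mathfrak{sl}(\C^2)$. Then $X\cong X_\theta$.
\end{proposition}
\begin{proof}
The lattice $\g_R$ is stable under $\h$, so it is the sum of its isotypic components. The adjoint component is $\h\otimes R$, because $\h$ injects into $\g_R/t\g_R$. The trivial component has degree zero, because $E\in\h$. The remaining one is $M\otimes\Lambda'$ for a lattice $\Lambda'\subset K^e$. After extending $K$ and applying an element of $SL_e(K)$, which centralizes $\h$, we have $\Lambda'=t^cR^e$ for some integer $c$. Thus
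\begin{align*}
\Lambda=(V^+\otimes R)\oplus t^c(V^-\otimes R).
\end{align*}
Since $[\mathfrak{m},\mathfrak{m}]=\g^\theta$ contains $\h$, we have $c\ge0$. If $c=0$, then $X\cong S$ by Remark \ref{remchart}, contrary to $\h\neq\g$. So $c>0$. The open subset $\{s_0\neq0\}$ of $\cX_\theta$ is $\mathrm{Spec}\,R[z,y/t]$. By Remark \ref{remchart} and Lemma \ref{lemuni}, $\cX$ is the base change of $\cX_\theta$ by $t\mapsto t^c$.
\end{proof}

In the remaining sections, $\h$ denotes the subalgebra which Theorem \ref{genthm} attaches to a given degeneration. All examples come from Proposition \ref{propex}, and so are klt.

\section{Hermitian symmetric spaces of type \texorpdfstring{$AIII$}{AIII}}

Here $\g=\mathfrak{sl}(W)$ with $\dim W=p+q$. Up to sign, $E$ has the eigenvalues $q/(p+q)$ and $-p/(p+q)$ on $W$, with multiplicities $p$ and $q$.

\subsection{Arbitrary class group}

\begin{proposition}\label{propA1}
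If $\gcd(p,q)=1$, then $\Gr(p,p+q)$ is its only degeneration with semistable tangent sheaf. If $p$ and $q$ are both even, then there is another one.
\end{proposition}
\begin{proof}
Suppose that $\gcd(p,q)=1$. As $\h$ is semisimple and contains $E$, the trace of $E$ on any $\h$-submodule of $W$ is zero. If the two eigenvalues have multiplicities $a\le p$ and $b\le q$ there, then $aq=bp$. So $W$ is irreducible.

Hence $W$ is a tensor product of nontrivial modules over the simple ideals of $\h$, and $E$ has a nonzero component in each ideal. With two or more ideals, $E$ would have at least three eigenvalues. So $\h$ is simple.

The element $\exp(2\pi iE)$ is central in $H$, and acts on $W$ as a scalar of order $p+q$. The center of a simple group has order at most its rank plus one. Thus $\h$ has rank at least $p+q-1$. The algebra $\mathfrak{sl}(W)$ has no proper semisimple subalgebra of maximal rank, so $\h=\g$.

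Now let $p=2a$ and $q=2b$. Write $W=W'\oplus W'$ compatibly with $E$, and let $\theta$ be conjugation by $\mathrm{diag}(1,-1)$. Then $E$ lies in $\mathfrak{sl}(W')\oplus\mathfrak{sl}(W')$, and $Z=\Gr(a,a+b)^2$. Exchanging the summands of $W$ exchanges the factors of $Z$, so Proposition \ref{propex} applies.
\end{proof}

\subsection{Unchanged class group}

\begin{proposition}\label{propA2}
The Grassmannian $\Gr(p,p+q)$ has a degeneration other than itself with semistable tangent sheaf and unchanged class group if and only if $p=q\ge2$. In that case there is exactly one.
\end{proposition}
\begin{proof}
By (\ref{index}), $\h$ is simple and $W$ has index one. There is no trivial summand in $W$, because $E\in\h$ is invertible on $W$. So $W$ is irreducible, and $\h$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. In the second case the eigenvalues of $E$ are symmetric about zero, so $p=q$. If moreover $\h\neq\g$, then $p\ge2$.

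Conversely, for $p=q\ge2$ the subalgebra $\mathfrak{sp}(W)$ contains $E$ for a suitable symplectic form, has index one, and is the fixed algebra of an involution $\theta$. The $(-1)$-eigenspace is the irreducible module $\bigwedge^2_0W$. Existence and uniqueness follow from Propositions \ref{propex} and \ref{propuni}.
\end{proof}

\section{Hermitian symmetric spaces of types \texorpdfstring{$CI$ and $DIII$}{CI and DIII}}

In both cases $E$ has the eigenvalues $\pm\frac12$ on the standard representation $W=\C^{2m}$. So $W$ has no trivial summand under any subalgebra containing $E$.

If $m$ is even, write $W=W'\oplus W'^\vee$ with $W'$ isotropic. We may take $E\in\mathfrak{sl}(W')$, with each eigenvalue of multiplicity $m/2$ on $W'$. The subalgebra $\mathfrak{gl}(W')$ is the fixed algebra of an involution $\theta$, and $Z=\Gr(m/2,m)$.

\begin{proposition}\label{propC}
A degeneration of $\LG_m$ with semistable tangent sheaf and unchanged class group is isomorphic to $\LG_m$. For even $m$, the assumption on the class group cannot be omitted.
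\end{proposition}
\begin{proof}
The representation $W$ has index one for $\mathfrak{sp}_{2m}$, and so for $\h$ by (\ref{index}). As in Proposition \ref{propA2}, $\h$ is $\mathfrak{sl}(W)$ or a symplectic algebra on $W$. Hence $\h=\g$. For even $m$, apply Proposition \ref{propex} to the involution above.
\end{proof}

\begin{proposition}\label{propD}
Let $m\ge5$. Then $\OG_m$ has a degeneration other than itself with semistable tangent sheaf and unchanged class group if and only if $m$ is even.
\end{proposition}
\begin{proof}
By (\ref{index}), $\h$ is simple and $W$ has index two. If $W$ is irreducible, then $\h=\mathfrak{so}_{2m}$, since $2m>8$. Otherwise $W$ is a sum of two representations of index one, each of dimension $m$. On each of them $E$ has trace zero and eigenvalues $\pm\frac12$, so $m$ is even. Conversely, for even $m$ the subalgebra $\mathfrak{sl}(W')\subset\mathfrak{so}_{2m}$ has index one, and Proposition \ref{propex} applies.
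\end{proof}

\section{Hermitian symmetric spaces of type \texorpdfstring{$BDI$}{BDI}}

\begin{proposition}\label{propQ}
The degenerations of $Q^n$ with semistable tangent sheaf are exactly the quadrics of rank at least three in $\PP^{n+1}$. Those with unchanged class group are the ones of rank at least five.
\end{proposition}
\begin{proof}
The big cell is embedded in $\PP^{n+1}$ by $v\mapsto[1:v:b(v)]$, where $b$ is a quadratic form on $V$. Let $x_1,\dots,x_n$ be the coordinates given by a basis of the lattice $\Lambda$ of Remark \ref{remchart}. Multiply $b$ by a power of $t$, so that its coefficients lie in $R$ and are not all divisible by $t$. Then
\begin{align*}
\{x_0x_{n+1}=b(x_1,\dots,x_n)\}\subset\PP^{n+1}_R
\end{align*}
has generic fiber $S_K$ and contains $\mathbb{A}(\Lambda)$ as an open subset. Its special fiber is a quadric of rank at least three, and so is normal. By Lemma \ref{lemuni} this family is $\cX$.

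Conversely, for $1\le k<n$ take the involution with fixed algebra $\mathfrak{so}_{k+2}\oplus\mathfrak{so}_{n-k}$, where $E\in\mathfrak{so}_{k+2}$. Then $Z=Q^k$ and $N=\cO_Z(1)^{\oplus(n-k)}$, so $X_\theta$ is the quadric of rank $k+2$. The space $Z$ is irreducible unless $k=2$, in which case a reflection exchanges its two factors. So $\T_{X_\theta}$ is semistable. Finally, $\cO_Z(1)$ generates $\Pic(Z)$ exactly when $k\ge3$.
\end{proof}

\section{Hermitian symmetric spaces of types \texorpdfstring{$EIII$ and $EVII$}{EIII and EVII}}

\begin{proposition}\label{propE}
The Cayley plane and the Freudenthal variety each have a degeneration other than themselves with semistable tangent sheaf and unchanged class group. For the Cayley plane there is exactly one.
\end{proposition}
\begin{proof}
Choose a Cartan subalgebra containing $E$ and a root $\beta$ with $\beta(E)=0$. Put $\theta=\exp(\pi i\ad\beta^\vee)$. Its fixed algebra is $\mathfrak{sl}_6\oplus\mathfrak{sl}_2$ in $\mathfrak{e}_6$, and $\mathfrak{so}_{12}\oplus\mathfrak{sl}_2$ in $\mathfrak{e}_7$, where $\mathfrak{sl}_2$ belongs to $\beta$ and has degree zero. The first summand contains $\ker\beta$, and so contains $E$. It has index one, being generated by root spaces of a simply laced algebra. Thus Proposition \ref{propex} gives the examples.

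Now let $X\not\cong S$ be any such degeneration of the Cayley plane. By (\ref{index}), $\h$ is a proper simple subalgebra with $(E,E)_{\h}=4/3$. The only solution of $pq/(p+q)=4/3$ with $p\le q$ is $(2,4)$. So the table in Section 2 gives $\h=\mathfrak{sl}_6$ and $Z=\Gr(2,6)$. By Section 2.3,
\begin{align*}
\mathfrak{e}_6=\h\oplus\mathfrak{sl}_2\oplus\Big(\textstyle\bigwedge^3\C^6\otimes\C^2\Big),
\end{align*}
and Proposition \ref{propuni} gives $X\cong X_\theta$. This variety is determined by the homogeneous bundle $N$ on $\Gr(2,6)$, which in turn is determined by the decomposition above.
\end{proof}

This completes the proofs of Theorems \ref{grthm} and \ref{equivthm}.

\begin{remark}\label{remopen}
If the class group is allowed to change, our results decide whether $S$ has a nontrivial degeneration with semistable tangent sheaf except for three families. These are $\Gr(p,p+q)$ with $p\neq q$ and $\gcd(p,q)\ge3$ odd, $\LG_m$ with $m\ge3$ odd, and $\OG_m$ with $m\ge5$ odd. We do not know the answer in these cases. We also do not claim that the examples above exhaust the degenerations with unchanged class group of the even spinor varieties or of the Freudenthal variety.
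\end{remark}

\end{document}
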